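# A linear-algebra proof of von Neumann's inequality on distinguished varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Sarkar, extending work of Agler and McCarthy, proved that two commuting contractions with finite-rank defects, one of them pure, satisfy von Neumann's inequality on an algebraic curve. The curve is a distinguished variety when both contractions are pure. We give a short, self-contained proof. It compares the contractions with two commuting unitary matrices built from cyclic shifts, and uses no dilation theorem, Hardy space or operator model.

## 1. The theorem and its earlier proofs

Let $\mathbb D$ be the open unit disc and $\mathbb T$ the unit circle. A contraction $T$ is *pure* if $T^{*n}h\to0$ for every vector $h$. A *distinguished variety* is a nonempty set $V=\{(z,w)\in\mathbb D^2:q(z,w)=0\}$, with $q$ a polynomial, such that $\overline V\cap\partial(\mathbb D^2)\subset\mathbb T^2$.

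**Theorem** (Das–Sarkar [7, Theorem 4.3]). *Let $T_1,T_2$ be commuting contractions on a complex Hilbert space $H\neq\{0\}$. Suppose that $d_j=\operatorname{rank}(I-T_jT_j^*)<\infty$ for $j=1,2$, and that $T_1$ is pure. Then there is a rational $d_1\times d_1$ matrix function $\Psi$, without poles in $\overline{\mathbb D}$ and unitary on $\mathbb T$, such that the set*

$$V=\{(z,w)\in\mathbb D\times\overline{\mathbb D}:\det(\Psi(z)-wI)=0\}$$

*has the following properties.*

*(a) $V$ is the zero set in $\mathbb D\times\overline{\mathbb D}$ of a nonzero polynomial, and*

$$\|p(T_1,T_2)\|\le\sup_V|p|\qquad\text{for all }p\in\mathbb C[z,w].$$

*(b) If $T_2$ is also pure, then $V$ lies in $\mathbb D^2$ and is a distinguished variety.*

### Earlier proofs

Andô [2] proved the inequality with $\mathbb D^2$ in place of $V$, for all commuting pairs of contractions. Agler and McCarthy [1] obtained a distinguished variety for matrices without unimodular eigenvalues, by treating diagonalizable pairs and passing to a limit. I know two routes to the full theorem.

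1. Das and Sarkar [7] embed $H$ in a vector-valued Hardy space by the Sz.-Nagy–Foias model of $T_1$. An operator series identity shows that $T_2$ lifts to multiplication by an inner transfer function. For (b), they split that function using the canonical decomposition of a contraction, and remove the unitary summand using minimality of the dilation. Recent work such as [5] still uses this construction.

2. Das, Sarkar and Sarkar [8] start from the model of $T_1T_2$. With an intertwining theorem and two auxiliary unitary colligations, they dilate the pair to Berger–Coburn–Lebow isometries [3] on a Hardy space. Their variety is distinguished under an additional hypothesis. S. Sarkar [12] verifies that hypothesis by proving that the dilating isometries are pure. The description by $\Psi$ then comes from [1] or [4].

### What is new

The theorem, including its function $\Psi$ and its variety, is that of [7]. The contribution is a proof that removes the machinery from both halves of the argument.

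- **The inequality** follows from one finite algebraic identity, (6) below, and the simultaneous diagonalization of two commuting unitary matrices. No isometric dilation is constructed, and every auxiliary space is finite-dimensional.
- **Distinguishedness** follows from two one-line identities, (7) and (8), for the linear system that defines the curve. No canonical decomposition, minimality argument, purity theorem for isometries or representation theorem for varieties is needed.

As a by-product, Steps 1 and 2 prove Andô's inequality for matrices without leaving finite dimensions. McCarthy and Shalit [11] asked for such a proof; see also [10] and [6, §5].

Several ingredients are borrowed. The unitary $U$ below, and the device of inserting it and its inverse to force commutation, are Andô's; we use $U$ in the form given in [7]. The determinantal curve and the formula for $\Psi$ go back to [1]. Our two matrices are the Berger–Coburn–Lebow pencils of [8] evaluated at a cyclic shift, and closing a shift into a cycle is Egerváry's idea [9]. The use of purity in Step 3 is an eigenvector counterpart of S. Sarkar's observation [12] that purity constrains the diagonal blocks of $U$. No result from these papers is assumed.

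## 2. Proof of the theorem

Put

$$R=T_1T_2,\qquad D_j=(I-T_jT_j^*)^{1/2},\qquad E_j=\operatorname{ran}D_j,\qquad E=E_1\oplus E_2 .$$

Then $\dim E_j=d_j$, and $D_j$ is injective on $E_j$. Also $d_1\ge1$, since otherwise $T_1^*$ would be an isometry and $T_1$ would not be pure.

### Step 1. The curve

Define $L,L':E\to H$ by

$$L(x,y)=D_1x+T_1D_2y,\qquad L'(x,y)=T_2D_1x+D_2y .$$

Both $LL^*=D_1^2+T_1D_2^2T_1^*$ and $L'L'^*=T_2D_1^2T_2^*+D_2^2$ equal $I-RR^*$. Hence $L'^*h\mapsto L^*h$ is a well-defined isometry between two subspaces of the finite-dimensional space $E$. Extend it to a unitary $U$ on $E$. Then

$$LU=L'.\tag{1}$$

Let $Z$ be the set of $(z,w)\in\mathbb C^2$ for which the linear system

$$U(x,zy)=(wx,y)\tag{2}$$

has a nonzero solution $(x,y)\in E$. It is the zero set of a polynomial $q(z,w)$, the determinant of the system.

### Step 2. The inequality

Fix a polynomial $p$ of total degree at most $d$ and an integer $n\ge1$, and put $N=n+d$. Write elements of the orthogonal sum $E^N$ as $f=(f_0,\dots,f_{N-1})$, with $f_k=(x_k,y_k)$. Consider three unitaries on $E^N$:

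- $W$ applies $U$ to each $f_k$;
- $C_1$ moves each $x_k$ to place $k+1$ modulo $N$, and leaves the $y_k$ where they are;
- $C_2$ moves each $y_k$ to place $k+1$ modulo $N$, and leaves the $x_k$ where they are.

The full cyclic shift $C_1C_2=C_2C_1$ commutes with $W$. Therefore the unitaries

$$X=C_1W^{-1},\qquad Y=WC_2$$

satisfy $XY=C_1C_2=YX$.

*The joint eigenvalues of $X,Y$ lie in $Z$.* Let $Xf=zf$ and $Yf=wf$ with $f\ne0$, and put $g=W^{-1}f$. Then

$$C_1g=zf,\qquad C_2f=wg .$$

Choose $k$ with $f_k\neq0$. Let $x$ be the first component of $g_k$ and $y$ the second component of $f_k$. Since $C_1$ fixes second components, $g_k=(x,zy)$. Since $C_2$ fixes first components, $f_k=(wx,y)$. So $(x,y)\ne0$, and $Ug_k=f_k$ is exactly (2).

Commuting unitary matrices have a common orthonormal basis of eigenvectors. Hence

$$\|p(X,Y)\|\le\max_{Z\cap\mathbb T^2}|p|.\tag{3}$$

*Comparison with $T_1,T_2$.* Define $\Gamma:E^N\to H$ by $\Gamma f=\sum_{k<N}R^kLf_k$. By (1), $\Gamma Wf=\sum_{k<N}R^kL'f_k$. If $f_{N-1}=0$, then moving a component forward by one place multiplies its contribution to either sum by $R$. Thus

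$$\begin{aligned}
\Gamma C_1f&=\sum_k R^k(RD_1x_k+T_1D_2y_k)=T_1\Gamma Wf,\\
\Gamma WC_2f&=\sum_k R^k(T_2D_1x_k+RD_2y_k)=T_2\Gamma f .
\end{aligned}$$

Replacing $f$ by $W^{-1}f$ in the first line, we get

$$\Gamma Xf=T_1\Gamma f,\qquad \Gamma Yf=T_2\Gamma f\qquad\text{whenever }f_{N-1}=0.\tag{4}$$

For $m\le N$, let $P_m$ be the projection of $E^N$ onto its first $m$ places. By telescoping,

$$\Gamma P_m\Gamma^*=\sum_{k<m}R^k(I-RR^*)R^{*k}=I-R^mR^{*m}.\tag{5}$$

Taking $m=N$ shows that $\|\Gamma\|\le1$.

For $m<N$, both $X$ and $Y$ map $\operatorname{ran}P_m$ into $\operatorname{ran}P_{m+1}$. Starting in $\operatorname{ran}P_n$, we may therefore apply (4) up to $N-n=d$ times in succession. This gives $p(T_1,T_2)\Gamma P_n=\Gamma p(X,Y)P_n$. Multiplying on the right by $\Gamma^*$ yields

$$\boxed{\,p(T_1,T_2)\,(I-R^nR^{*n})=\Gamma\,p(X,Y)\,P_n\Gamma^*.\,}\tag{6}$$

By (3), the right side has norm at most $\max_{Z\cap\mathbb T^2}|p|$, a bound independent of $n$. For every $h\in H$ we have $\|R^nR^{*n}h\|\le\|T_1^{*n}h\|\to0$. Hence

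$$\|p(T_1,T_2)\|\le\max_{Z\cap\mathbb T^2}|p|.\tag{$*$}$$

### Step 3. The shape of the curve

Take norms in (2). Separately, apply $L$ to (2) and use (1). Every solution of (2) is then seen to satisfy

$$(1-|w|^2)\|x\|^2=(1-|z|^2)\|y\|^2,\tag{7}$$

$$(T_2-w)D_1x=(T_1-z)D_2y.\tag{8}$$

A pure contraction $T$ has no unimodular eigenvalue: if $Tv=\lambda v$ with $|\lambda|=1$, then $\|v\|^2=|\langle v,T^{*k}v\rangle|\to0$.

It follows that *every nonzero solution of (2) has $x\ne0$*. Indeed, if $x=0$ and $y\ne0$, then $|z|=1$ by (7), while (8) makes $D_2y$ an eigenvector of $T_1$ with eigenvalue $z$. In the same way, *if $T_2$ is pure, every nonzero solution has $y\neq0$*.

To obtain $\Psi$, we eliminate $y$ from (2). Write $U=(U_{ij})$ as a block matrix on $E_1\oplus E_2$, so that (2) reads

$$U_{11}x+zU_{12}y=wx,\qquad (I-zU_{22})y=U_{21}x .$$

For $|z|\le1$, the matrix $I-zU_{22}$ is invertible. To see this, suppose $zU_{22}y=y$. Then $U(0,zy)=(zU_{12}y,y)$, and comparing norms forces $zU_{12}y=0$. So $(0,y)$ solves (2), and hence $y=0$.

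The rational function

$$\Psi(z)=U_{11}+zU_{12}(I-zU_{22})^{-1}U_{21}$$

therefore has no poles in $\overline{\mathbb D}$. For $|z|\le1$, we have $(z,w)\in Z$ exactly when $w$ is an eigenvalue of $\Psi(z)$. Moreover,

$$U(x,zy)=(\Psi(z)x,y)\qquad\text{for }x\in E_1,\quad y=(I-zU_{22})^{-1}U_{21}x.\tag{9}$$

Taking norms in (9) shows that $\Psi$ is unitary on $\mathbb T$ and contractive on $\mathbb D$. Consequently

$$V=Z\cap(\mathbb D\times\overline{\mathbb D})=\{(z,w):z\in\mathbb D,\ w\text{ is an eigenvalue of }\Psi(z)\}.$$

In particular, $V\neq\emptyset$ and $q\not\equiv0$.

*Proof of (a).* Let $(z,w)\in Z\cap\mathbb T^2$. As $r\uparrow1$, $\det(\Psi(rz)-wI)\to0$, so $\Psi(rz)$ has an eigenvalue $w_r$ with $w_r\to w$. Since $(rz,w_r)\in V$, we get $Z\cap\mathbb T^2\subset\overline V$. Now $(*)$ gives (a).

*Proof of (b).* If $T_2$ is pure, every point of $Z$ has a solution with both $x\ne0$ and $y\ne0$. By (7), the numbers $1-|z|^2$ and $1-|w|^2$ are then both positive, both zero or both negative. Thus $V=Z\cap\mathbb D^2$, and

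$$\overline V\cap\partial(\mathbb D^2)\subset Z\cap\partial(\mathbb D^2)\subset\mathbb T^2 .\qquad\blacksquare$$

## 3. Complements

Nothing in this section is needed for the theorem.

**Hypotheses.** The limit in Step 2 needs only that $R$ is pure, which is the hypothesis of [8, Theorem 5.1]. Step 3 uses purity only to exclude unimodular eigenvalues. Identity (6) holds monomial by monomial, so it can be tensored with matrix coefficients. The inequality therefore also holds for matrix-valued polynomials.

**Andô's inequality for matrices.** Let $T_1,T_2$ be any commuting contractive matrices, and let $0<r<1$. Steps 1 and 2, applied to $(rT_1,rT_2)$, give

$$\|p(rT_1,rT_2)\|\le\max_{\mathbb T^2}|p|.$$

Now let $r\uparrow1$. Every space in this argument is finite-dimensional. The argument does not produce the explicit exact unitary $N$-dilation that is also asked for in [6, 11].

**The dilation theorem of Das and Sarkar.** The proof above bypasses [7, Theorem 3.1], but that result also follows quickly from (1) and (9). It states that there is an isometry $\Pi$ from $H$ into the Hardy space $H^2(E_1)$ with

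$$\Pi T_1^*=M_z^*\Pi,\qquad \Pi T_2^*=M_\Psi^*\Pi,$$

where $M$ denotes multiplication.

Put $\Pi h=\sum_kz^kD_1T_1^{*k}h$. This is an isometry, by telescoping and purity. For an $E_j$-valued function $u=\sum_k z^ku_k$ analytic near $\overline{\mathbb D}$, put $G_ju=\sum_kT_1^kD_ju_k$. The series converges absolutely, $G_j(zu)=T_1G_ju$, and $G_1u=\Pi^*u$.

Let $x$ be an $E_1$-valued polynomial, and define the function $y$ as in (9). Applying $L$ to (9) gives

$$T_2D_1x+zD_2y=D_1\Psi x+T_1D_2y .$$

Multiply the $k$th Taylor coefficient of each side by $T_1^k$ and sum over $k$:

$$T_2G_1x+G_2(zy)=G_1(\Psi x)+T_1G_2y .$$

The terms containing $y$ cancel. Since polynomials are dense in $H^2(E_1)$, we obtain $T_2\Pi^*=\Pi^*M_\Psi$. Likewise $G_1(zx)=T_1G_1x$ gives $T_1\Pi^*=\Pi^*M_z$. Taking adjoints proves the claim.
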